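# The Calderón problem for general stable operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be an elliptic symmetric stable operator on $\mathbb R^n$ with an arbitrary spectral measure. We prove that the exterior Dirichlet-to-Neumann map of $L+q$, restricted to two bounded and possibly disjoint windows, determines the order, the spectral measure and the potential. For all operators, it suffices that each window surround the domain halfway. For typical operators, it suffices that each window be as wide as the domain. We also prove that stable operators with real analytic density are antilocal. Counterexamples show that, for arbitrary windows, unique continuation and uniqueness fail even for smooth positive densities.

## 1. Introduction

### 1.1 Setting

Let $n\ge2$. A *stable operator* is an operator

$$Lu(x)=\frac12\int_{\mathbb S^{n-1}}\int_0^\infty\big(2u(x)-u(x+r\theta)-u(x-r\theta)\big)\frac{dr}{r^{1+2s}}\,d\mu(\theta),$$

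where $0<s<1$ and $\mu$ is a finite, even, nonnegative measure not supported in a hyperplane. This is the class studied in [RS]. It corresponds to all nondegenerate symmetric stable jump processes and contains, for example, $\sum_j(-\partial_j^2)^s$. The symbol is

$$A(\xi)=c_s\int|\xi\cdot\theta|^{2s}d\mu(\theta)\asymp|\xi|^{2s}.$$

The kernel $K=r^{-1-2s}dr\,d\mu$ is a distribution on $\mathbb R^n\setminus0$, homogeneous of degree $-n-2s$. If $d\mu=a\,d\theta$, then $K(x)=a(x/|x|)|x|^{-n-2s}$ and we call $a$ the *density*.

Let $\Omega$ be a nonempty bounded open set, let $\Omega_e=\mathbb R^n\setminus\overline\Omega$, and let $X$ be the convex hull of $\overline\Omega$. Let $\widetilde H^s(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\mathbb R^n)$, with dual $H^{-s}(\Omega)$. Pairings are bilinear, and functions act on $\widetilde H^s(\Omega)$ by integration over $\Omega$.

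A bounded symmetric operator $B:\widetilde H^s(\Omega)\to H^{-s}(\Omega)$ is *admissible* if $L+B$ is invertible between these spaces. We write $G=(L+B)^{-1}$. The main example is a real potential $B=q\in L^\infty(\Omega)$ for which $0$ is not a Dirichlet eigenvalue of $L+q$.

For $f\in C_c^\infty(\Omega_e)$, the solution of the exterior Dirichlet problem is $u_f=f-GLf$. The Dirichlet-to-Neumann map is $\Lambda f=(Lu_f)|_{\Omega_e}$, so

$$\langle\Lambda f,g\rangle=\langle Lf,g\rangle-\langle GLf,Lg\rangle. \tag{1}$$

A *window* is a nonempty open subset of $\Omega_e$. For windows $V,W$, the data $\Lambda^{V,W}$ are the numbers (1) for $f\in C_c^\infty(V)$ and $g\in C_c^\infty(W)$.

We call $L$ *antilocal* if $u=0$ whenever $u\in H^r(\mathbb R^n)$ for some $r\in\mathbb R$ and $u=Lu=0$ in a nonempty open set.

### 1.2 Previous results

For $L=(-\Delta)^s$, Ghosh, Salo and Uhlmann [GSU] proved that $\Lambda^{V,W}$ determines $q$ for all windows. Leading coefficients and orders have since been recovered for fractional powers of second order operators [FGKRSU, FKU, LL]. These proofs use the extension problem, heat semigroup or resolvent of an underlying differential operator. A general stable operator has no such underlying operator.

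Covi, García-Ferrero and Rüland [CGR] recover $q$ for a *known* density supported in a double cone, from data on the whole unbounded domain of dependence. Their partial data results for this class assume a directional antilocality property, whose general validity they leave open.

Lin [Lin] asked whether $\Lambda^{V,W}$ determines an *unknown* density when $s$ is known and $q=0$. He proved that it does in three cases:

- the densities are smooth and the windows overlap;
- both densities are finite sums of spherical harmonics;
- both densities are analytic and the windows lie in the unbounded component of $\Omega_e$.

He left open the case of smooth densities and separated windows.

Antilocality is classical for $(-\Delta)^s$. Liess [Li] proved it for complex powers of analytic elliptic differential operators. Ishikawa treated stable operators on the line [I] and certain planar cone kernels (see [CGR]). Berger and Schilling [BS] give an abstract criterion for Lévy operators, with counterexamples whose kernels are locally zero, polynomial or exponential.

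### 1.3 Results

**Definition.** A window $W$ *screens* a direction $\theta\in\mathbb S^{n-1}$ if there is a bounded open set $D\supset X$ such that

$$\partial D\cap\big(X+[0,\infty)\theta\big)\subset W.$$

Let $\Gamma_W$ be the cone of positive multiples of screened directions. It is open by Lemma 7 below. We say that $W$ *half surrounds* $\Omega$ if $\Gamma_W\cup(-\Gamma_W)=\mathbb R^n\setminus0$.

Thus $W$ screens $\theta$ if it cuts the beam leaving $X$ in direction $\theta$. Any neighbourhood of a flat cross-section of the beam beyond $X$ does so, however thin or distant. If $\Omega$ is the unit ball, every exterior ball of radius greater than $1$ screens the direction of its centre. For the same $\Omega$, the cap

$$W_h=\{R<|x|<R+\varepsilon,\ x_n>-h\},\qquad R>1,\ \varepsilon>0, \tag{2}$$

half surrounds $\Omega$ when $h>1$.

**Definition.** $L$ is *free* on an open cone $\Gamma\subset\mathbb R^n\setminus0$ if there is no polynomial $P\ne0$ with $P(\partial)K=0$ in $\Gamma$. In particular, $\Gamma$ is then nonempty.

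**Theorem 1 (Uniqueness).** *Let $L_1,L_2$ be stable operators with arbitrary orders and spectral measures, and let $B_1,B_2$ be admissible. Suppose that $\Lambda_1^{V,W}=\Lambda_2^{V,W}$ for two windows, which may be disjoint.*

*(a) If $V$ and $W$ each half surround $\Omega$, then $L_1=L_2$ and $B_1=B_2$.*

*(b) If $L_1$ is free on $\Gamma_V$ and on $\Gamma_W$, and $B_j=q_j\in L^\infty(\Omega)$, then $L_1=L_2$ and $q_1=q_2$.*

Part (b) assumes nothing about $L_2$, and it recovers $\mu$ also in directions that join neither window to $\Omega$ nor the windows to each other. Part (a) applies to rough perturbations of leading order, such as

$$\langle Bw,\phi\rangle=\frac12\iint_{\Omega\times\Omega}(w(x)-w(y))(\phi(x)-\phi(y))\kappa(x,y)\,dx\,dy+\int_\Omega qw\phi,$$

with $\kappa$ measurable, symmetric and $O(|x-y|^{-n-2s})$. Testing with disjointly supported functions shows that $B$ determines $\kappa$, and then $q$. So the data determine all of $s,\mu,\kappa,q$.

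**Theorem 2 (Unique continuation and Runge approximation).** *Let $L$ be free on $\Gamma_W$. If a distribution $w$ is supported in $X$ and $Lw=0$ in $W$, then $w=0$. For every admissible $B$, the set $\{u_f-f:f\in C_c^\infty(W)\}$ is dense in $\widetilde H^s(\Omega)$.*

Freeness is the typical case.

**Proposition 3.**

*(i) Every stable operator is free on $\Gamma$ if $\Gamma\cup(-\Gamma)=\mathbb R^n\setminus0$.*

*(ii) A stable operator with analytic density is free on every nonempty open cone.*

*(iii) For every $s$ and $\mu$, the operator with spectral measure $\mu+t\,d\theta$ is free on every nonempty open cone, for all but countably many $t\ge0$.*

For analytic densities the windows can be arbitrarily small.

**Theorem 4 (Antilocality).**

*(a) Every stable operator with real analytic density is antilocal.*

*(b) If $L$ is known and antilocal, then $\Lambda^{V,W}$ determines $B$ for all windows $V,W$. For fixed $s$, the antilocal operators correspond to a dense $G_\delta$ set of smooth positive even densities.*

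*(c) If $L_1,L_2$ have analytic densities and $V,W$ lie in one component of $\Omega_e$, then $\Lambda_1^{V,W}=\Lambda_2^{V,W}$ implies $L_1=L_2$ and $B_1=B_2$.*

Write $x=(x',x_n)$, $\pi(x)=x'$ and $\sigma(x)=(x',-x_n)$.

**Theorem 5 (Counterexamples).** *Fix $s\in(0,1)$ and let the windows be bounded.*

*(a) Suppose that $\sigma\Omega=\Omega$ and that $\pi\overline\Omega$ is disjoint from $\pi\overline V\cup\pi\overline W$. There is a smooth positive density for which $q$ and $q\circ\sigma$ have the same data $\Lambda^{V,W}$, for every bounded $q\ge0$. If also $\pi\overline V\cap\pi\overline W=\emptyset$, there are smooth positive densities $a_1\ne a_2$ with the same data for $q=0$.*

*(b) Suppose that some line meets $\Omega$ and misses $\overline W$. For a $C^\infty$-dense set of smooth positive even densities there is $0\ne w\in C_c^\infty(\Omega)$ with $Lw=0$ in $W$. For these operators, antilocality and Runge approximation from $W$ fail, and $\Lambda^{V,W}$ does not determine $B$.*

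*(c) Let $\Omega=(-1,1)^n$ and $W=(-\ell,\ell)^{n-1}\times(2,3)$. If $\ell>1$, the conclusions of Theorem 2 hold for every smooth positive density that is constant near $\pm e_n$. If $\ell<1$, they fail for some such density.*

Part (a) answers Lin's question negatively for smooth densities. It applies to the unit ball with any $V\Subset\{x_1>1\}$ and $W\Subset\{x_1<-1\}$, so freeness cannot be dropped from Theorem 1(b). Part (b) shows that $h=1$ is the exact threshold in (2) for Theorem 1(a). It also shows that arbitrarily small smooth perturbations of the density of $(-\Delta)^s$ can destroy antilocality. Part (c) shows that Theorem 2 needs the full width of the screen.

### 1.4 Method and scope

However rough $\mu$ is, $K$ is analytic along rays. Hence $Lw$ can have analytic singularities only conormal to hyperplanes that meet $\operatorname{supp}w$. Holmgren's theorem then carries the vanishing of $Lw$ from a window into its shadow, and so to infinity. In the inverse problem we first remove the direct term in (1) by translation invariance. We then send both source and observer to infinity, where we read off the moments of the Green operator.

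The use of Holmgren's theorem to prove support theorems is familiar from [BQ]. Far-field limits appear in [Lin], and approximation by rescaled jets in [DSV]. Theorem 4(a) exploits the mismatch between the two branches of $|\tau|^{2s}$, a classical idea [SG, Li, GR]. I have not found that statement in the literature, although the microlocal method of [Li] may be adaptable to it. The proof here is elementary.

Two questions are not settled here. One is whether arbitrarily small separated windows determine a generic smooth density. The other is whether Theorem 1(a) holds whenever every line through $X$ meets both windows.

## 2. Propagation into the shadow

We use three facts about the analytic wave front set $WF_A$, from [H].

**(W1)** If $P$ is a differential operator with analytic coefficients and $Pk=0$, then $WF_A(k)$ lies in the characteristic set of $P$ [H, Theorem 8.6.1].

**(W2)** If $k\in\mathcal D'$, $w\in\mathcal E'$ and $(x,\xi)\in WF_A(k*w)$, then $(x-z,\xi)\in WF_A(k)$ for some $z\in\operatorname{supp}w$. This follows from the rules for tensor products, linear changes of variables and integration in [H, §8.5].

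**(W3)** Suppose that $y\in\operatorname{supp}v$ lies on the boundary of an open ball with centre $e$, and that near $y$ the support of $v$ misses this ball. Then $(y,y-e)\in WF_A(v)$ [H, Theorem 8.5.6].

Let $\mathcal P$ be the space of finite sums $\sum_jL_jw_j$, where the $L_j$ are stable operators of any orders and the $w_j$ are distributions supported in $X$. This space is closed under differentiation.

**Lemma 6.** *If $v\in\mathcal P$ and $(x,\xi)\in WF_A(v)$, then $\xi\cdot(x-z)=0$ for some $z\in X$.*

*Proof.* We have $Lw=k*w$, where $k=\mathcal F^{-1}A$ is homogeneous of degree $-n-2s$ on $\mathbb R^n$ and equals $-K$ away from $0$. Euler's equation $(x\cdot\nabla+n+2s)k=0$ and (W1) give $WF_A(k)\subset\{x\cdot\xi=0\}$. Apply (W2) to each summand. ∎

**Lemma 7 (Shadow lemma).** *The cone $\Gamma_W$ is open. There is an open set $U_W$, a union of truncated cones $\{r\theta:r>R_0,\ \theta\in\omega\}$ over open spherical caps $\omega$, with the following properties.*

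*(S1) If $v\in\mathcal P$ vanishes in $W$, then it vanishes in $U_W$.*

*(S2) $U_W-X\subset\Gamma_W$.*

*(S3) If $g\in C_c^\infty(\Gamma_W)$, then $g_R:=g(\cdot/R)$ belongs to $C_c^\infty(U_W)$ for large $R$.*

*Proof.* Let $\theta$ be screened, let $D$ be as in the definition, and put $N=\partial D\setminus W$. The directions of the vectors in $N-X$ form a compact set that does not contain $\theta$. Choose an open cap $\omega'\ni\theta$ that misses this set. Every direction in $\omega'$ is screened, using the same $D$. Hence $\Gamma_W$ is open.

Choose a truncated cone $U$ over a smaller cap around $\theta$, so that $U\cap\overline D=\emptyset$ and all vectors in $U-X$ have directions in $\omega'$. Let $U_W$ be the union of these sets over all screened $\theta$. Then (S2) holds, and (S3) follows by compactness.

To prove (S1), suppose that $v=0$ in $W$ and that $x\in U\cap\operatorname{supp}v$. Fix $z_0\in X$ and put

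$$E_t=\operatorname{conv}\big(X\cup\{(1-t)z_0+tx\}\big)\quad(0\le t\le1),\qquad F=\operatorname{supp}v\setminus D.$$

The set $E_1$ is the union of the segments $[z,x]$ with $z\in X$. These have directions in $\omega'$, so $E_1\cap N=\emptyset$. Choose $\delta>0$ smaller than both $\operatorname{dist}(E_1,N)$ and $\operatorname{dist}(X,\mathbb R^n\setminus D)$.

The continuous function $t\mapsto\operatorname{dist}(E_t,F)$ exceeds $\delta$ at $t=0$ and vanishes at $t=1$. So there are $t$, $e\in E_t$ and $y\in F$ with

$$|y-e|=\operatorname{dist}(E_t,F)=\delta.$$

We have $y\notin N$ by the choice of $\delta$, and $y\notin W$ because $y\in\operatorname{supp}v$. Thus $y\notin\overline D$, and $\operatorname{supp}v$ coincides with $F$ near $y$. By (W3), $(y,y-e)\in WF_A(v)$.

On the other hand, $e$ is the point of the convex set $E_t\supset X$ nearest to $y$. Hence $(y-e)\cdot(y-z)\ge\delta^2$ for all $z\in X$. This contradicts Lemma 6. ∎

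## 3. The far field

For $w\in\mathcal E'$ define the homogeneous polynomials

$$p_m^w(\zeta)=\frac1{m!}\langle w(z),(-z\cdot\zeta)^m\rangle.$$

They are the Taylor terms of the entire function $\langle w,e^{-z\cdot\zeta}\rangle$, so they all vanish only if $w=0$.

Let $g\in C_c^\infty(\mathbb R^n\setminus0)$. Then $Lg$ is smooth, $Lg_R=R^{-2s}(Lg)(\cdot/R)$, and $\partial^\alpha Lg(0)=-\langle K,\partial^\alpha g\rangle$. Taylor's formula gives the asymptotic expansion

$$\langle Lw,g_R\rangle=\langle w,Lg_R\rangle\sim-\sum_{m\ge0}R^{-2s-m}\langle p_m^w(\partial)K,g\rangle,\qquad R\to\infty. \tag{3}$$

**Proof of Theorem 2.** If $Lw=0$ in $W$, then $Lw=0$ in $U_W$ by (S1). By (S3) and (3), $p_m^w(\partial)K=0$ in $\Gamma_W$ for every $m$. Freeness gives $p_m^w=0$ for every $m$, so $w=0$.

This argument also applies if we only know that $Lw=0$ in $U_W$. By the Hahn–Banach theorem, when $L$ is free on $\Gamma_W$,

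$$\{Lf:f\in C_c^\infty(O)\}\ \text{ is dense in }H^{-s}(\Omega)\quad\text{for }O=W\text{ and for }O=U_W. \tag{4}$$

Since $u_f-f=-GLf$ and $G$ is an isomorphism, the theorem follows. ∎

**Proof of Proposition 3.** If $P(\partial)K=0$ on a cone, the same holds for each homogeneous part of $P$, because the resulting distributions have different homogeneities. So it suffices to consider $P$ homogeneous, of degree $d$ say.

(i) By evenness, $P(\partial)K=0$ on $\mathbb R^n\setminus0$. Then $P(\partial)k$ is supported at $0$, so $PA$ is a polynomial. If $P(\xi_0)\ne0$, its restriction to the line $t\xi_0$ is a nonzero multiple of $t^d|t|^{2s}$. This is not a polynomial, since $0<2s<2$. Hence $P=0$.

(ii) The equation $P(\partial)K=0$ extends by analyticity to the connected set $\mathbb R^n\setminus0$, and (i) applies.

(iii) Fix $\Gamma$, $d$, and a basis $(P_i)$ of the homogeneous polynomials of degree $d$. By (ii) there are $g_j\in C_c^\infty(\Gamma)$ for which the square matrix $M_0=(\langle P_i(\partial)|x|^{-n-2s},g_j\rangle)$ is invertible. Let $M$ be the corresponding matrix for $K$. Then $\det(M+tM_0)=0$ for only finitely many $t$. Take the union of these exceptional sets over all $d$ and over a countable base of cones. ∎

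## 4. Proof of Theorem 1

In both cases $L_1$ is free on $\Gamma_V$ and on $\Gamma_W$; in case (a) this is Proposition 3(i). For $f,g\in C_c^\infty(\mathbb R^n)$ put

$$T(f,g)=\langle G_1L_1f,L_1g\rangle-\langle G_2L_2f,L_2g\rangle.$$

This form is symmetric. With $w_j=G_jL_jf$, we have $T(f,\cdot)=L_1w_1-L_2w_2\in\mathcal P$. By (1), the hypothesis says that

$$T(f,g)=\langle(L_1-L_2)f,g\rangle,\qquad f\in C_c^\infty(V),\ g\in C_c^\infty(W). \tag{5}$$

**Step 1: removing the direct term.** The operators $L_j$ commute with derivatives. So (5) gives

$$T(\partial_if,g)+T(f,\partial_ig)=0,\qquad i=1,\dots,n, \tag{6}$$

for the same $f$ and $g$. When either argument is fixed, the left side of (6) is an element of $\mathcal P$ in the other. Apply (S1) first in $g$ and then in $f$. It follows that (6) holds for all $f\in C_c^\infty(U_V)$ and $g\in C_c^\infty(U_W)$.

**Step 2: the far fields agree.** For $f\in C_c^\infty(\mathbb R^n)$ and $g\in C_c^\infty(\Gamma_W)$, formula (3) gives

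$$T(f,g_R)\sim\sum_\beta R^{-\beta}t_\beta(f,g),\qquad\beta\in(2s_1+\mathbb N_0)\cup(2s_2+\mathbb N_0).$$

Set $t_\beta=0$ for all other $\beta$. The distribution $t_\beta(\cdot,g)$ is a finite linear combination of the functionals

$$f\mapsto\langle G_jL_jf,z^\alpha\rangle=\langle L_jG_jz^\alpha,f\rangle,$$

so it belongs to $\mathcal P$.

We claim that $t_\beta(\cdot,g)=0$ in $U_V$ for all $\beta$ and all $g\in C_c^\infty(\Gamma_W)$. Since $\partial_i(g_R)=R^{-1}(\partial_ig)_R$, Step 1 and (S3) give

$$t_\beta(\partial_if,g)=-t_{\beta-1}(f,\partial_ig),\qquad f\in C_c^\infty(U_V).$$

By induction on $\beta$, we may assume that the right side vanishes. Then $t_\beta(\cdot,g)$ is constant on each of the truncated cones forming $U_V$. The constant is zero. Indeed, by (3) every $v\in\mathcal P$ satisfies $\langle v,\phi_R\rangle\to0$ for $\phi\in C_c^\infty(\mathbb R^n\setminus0)$, whereas $\int\phi_R=R^n\int\phi$. This proves the claim.

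Consequently, for every $f\in C_c^\infty(U_V)$ we have an identity of formal series in $R$,

$$\sum_mR^{-2s_1-m}p_m^{w_1}(\partial)K_1=\sum_mR^{-2s_2-m}p_m^{w_2}(\partial)K_2\quad\text{in }\Gamma_W. \tag{7}$$

By symmetry, the same holds with $V$ and $W$ exchanged.

**Step 3: the orders agree.** Since $L_1$ is free on $\Gamma_V$, (4) provides $f\in C_c^\infty(U_V)$ with $p_0^{w_1}=\int w_1=1$. Compare the coefficients of $R^{-2s_1}$ in (7). Since $K_1\not\equiv0$ in $\Gamma_W$, we find that $2s_1-2s_2\in\mathbb N_0$ and

$$K_1=Q(\partial)K_2\quad\text{in }\Gamma_W,$$

with $Q$ homogeneous of degree $2s_1-2s_2$.

Any constant coefficient equation satisfied by $K_2$ in $\Gamma_W$ is therefore satisfied by $K_1$. So $L_2$ is free on $\Gamma_W$. Exchanging $V$ and $W$ shows that $L_2$ is free on $\Gamma_V$.

We may now exchange the indices $1$ and $2$, which gives $s_2\ge s_1$. Thus $s_1=s_2$, and there are nonzero constants $c_V,c_W$ with

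$$K_1=c_VK_2\ \text{ in }\Gamma_V,\qquad K_1=c_WK_2\ \text{ in }\Gamma_W. \tag{8}$$

**Step 4: the Green operators are proportional.** Let $f\in C_c^\infty(U_V)$. By (7), (8) and freeness, $c_Wp_m^{w_1}=p_m^{w_2}$ for all $m$. Hence

$$c_WG_1L_1f=G_2L_2f.$$

For $z\in X$, the function $f(z+\cdot)$ is supported in $\Gamma_V$ by (S2), and $L_jf(z)=-\langle K_j,f(z+\cdot)\rangle$. Thus $L_1f=c_VL_2f$ on $X$. By (4) we obtain $cG_1=G_2$, where $c=c_Vc_W$. Equivalently,

$$L_1+B_1=c(L_2+B_2)\quad\text{as maps }\widetilde H^s(\Omega)\to H^{-s}(\Omega). \tag{9}$$

**Step 5: conclusion in case (b).** Fix $z\in\Omega$ and let $\phi\in C_c^\infty(\Omega\setminus\{z\})$. By (9), the smooth function $(L_1-cL_2)\phi$ equals $(cq_2-q_1)\phi$ in $\Omega$, so it vanishes near $z$. Evaluating at $z$ shows that $K_1=cK_2$ in a punctured ball, and hence everywhere by homogeneity.

Comparison with (8) gives $c_V=c_W=c=c_Vc_W$, so $c=1$. Therefore $L_1=L_2$, and (9) gives $q_1=q_2$.

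**Step 6: conclusion in case (a).** By evenness, both identities in (8) hold on $\mathbb R^n\setminus0$. So $L_1=bL_2$ and $G_2=b^2G_1$, where $b=c_V=c_W$. This makes $T$ identically zero.

Suppose that $b\ne1$. Then (5) shows that $K_2=0$ in $(W-V)\setminus0$. Every line through a fixed point of $X$ meets both open sets $V$ and $W$. Hence $W-V$ contains a nonzero multiple of every unit vector. By homogeneity and evenness, $K_2=0$, which is impossible. So $b=1$, and (9) gives $B_1=B_2$. ∎

## 5. Analytic densities

In this section the Fourier transform is normalized by $u(x)=\int\hat u(\xi)e^{ix\cdot\xi}d\xi$.

**Lemma 8.** *Let $m$ be even, real analytic on $\mathbb R^n\setminus0$, and positively homogeneous of degree $\gamma$, where $0<|\gamma|<2$. There are $\rho,\varepsilon>0$ with the following property. Suppose that $\hat u,\hat v\in L^1$, that $\hat v=m\hat u$, and that for some unit vector $\nu$,*

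$$u=v=0\quad\text{in }\{|x|<\rho,\ x\cdot\nu<-\varepsilon\}.$$

*Then $v(0)=0$.*

*Proof.* Rotate so that $\nu=e_n$, and normalize so that $\|\hat u\|_1+\|\hat v\|_1\le1$. By compactness of the orthogonal group, there is $C_0\ge1$, independent of the rotation, such that

$$m(e_n+\eta)=\sum_\alpha c_\alpha\eta^\alpha\quad(|\eta|<1/C_0),\qquad\sum_{|\alpha|=j}|c_\alpha|\le C_0^{j+1}.$$

Set $M=2e^{n/2}C_0$ and $\rho=40M$. For a large integer $\lambda$ put

$$p(\eta)=\sum_{|\alpha|\le\lambda}c_\alpha\eta^\alpha,\qquad\phi(x)=(\lambda/2\pi)^{n/2}e^{-\lambda|x|^2/2},$$

$$F(\zeta)=\int v(x)e^{-i\lambda\zeta x_n}\phi(x)\,dx,\qquad H(\zeta)=\int u(x)e^{-i\lambda\zeta x_n}\,p\Big(\frac{i\partial}{\lambda\zeta}\Big)\phi(x)\,dx.$$

Then $F$ is entire, $H$ is holomorphic for $\zeta\ne0$, and $F(0)\to v(0)$ as $\lambda\to\infty$. Below, $C$ denotes constants independent of $\lambda$.

*Real $\zeta$.* Let $M\le|\zeta|\le5M$, $\tau=\lambda\zeta$ and $\eta=\xi-\tau e_n$. Then

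$$F(\zeta)-|\tau|^\gamma H(\zeta)=\int\big(\hat v(\xi)-|\tau|^\gamma p(\eta/\tau)\hat u(\xi)\big)e^{-|\eta|^2/(2\lambda)}d\xi.$$

Evenness gives $m(\xi)=|\tau|^\gamma m(e_n+\eta/\tau)$ for both signs of $\tau$. If $|\eta|\le\lambda$, then

$$|m(e_n+\eta/\tau)-p(\eta/\tau)|\le C_02^{-\lambda}.$$

If $y=|\eta|/\lambda\ge1$, then $|p(\eta/\tau)|\le2C_0y^\lambda$ and $y^\lambda e^{-\lambda y^2/2}\le e^{-\lambda/2}$. In this region we estimate the two terms separately. Altogether,

$$\big|F(\zeta)-|\lambda\zeta|^\gamma H(\zeta)\big|\le C\lambda^2e^{-\lambda/2}\qquad(\zeta\in\mathbb R,\ M\le|\zeta|\le5M). \tag{10}$$

*Complex $\zeta$.* For $z\in\mathbb C^n$ we have $\operatorname{Re}\sum_j(x_j+z_j)^2\ge|x|^2/2-|z|^2$. Cauchy's estimate on polydiscs of radius $\sqrt{|\alpha|/\lambda}$ therefore gives

$$|\partial^\alpha\phi(x)|\le\lambda^{n/2}(e^{n/2}\lambda)^{|\alpha|}e^{-\lambda|x|^2/4},\qquad|\alpha|\le\lambda.$$

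Hence, for $|\zeta|\ge M$,

$$\Big|p\Big(\frac{i\partial}{\lambda\zeta}\Big)\phi(x)\Big|\le2C_0\lambda^{n/2}e^{-\lambda|x|^2/4}.$$

Let $|\zeta|\le5M$ and $\operatorname{Im}\zeta\le0$. On the supports of $u$ and $v$, either $x_n\ge-\varepsilon$ or $|x|\ge40M$. In both cases

$$|e^{-i\lambda\zeta x_n}|\le e^{5M\varepsilon\lambda+\lambda|x|^2/8}.$$

So $|F(\zeta)|\le Ce^{5M\varepsilon\lambda}$, and $H$ obeys the same bound if also $|\zeta|\ge M$. For $\operatorname{Im}\zeta\ge0$, the bound $|v|\le1$ gives $|F(\zeta)|\le e^{\lambda(\operatorname{Im}\zeta)^2/2}$.

*The two branches.* Put $\mathcal M=\lambda^2e^{5M\varepsilon\lambda}$. On the half annulus $\{M<|\zeta|<5M,\ \operatorname{Im}\zeta<0\}$ define, using principal branches,

$$F_\pm(\zeta)=F(\zeta)-(\pm\lambda\zeta)^\gamma H(\zeta).$$

These functions extend continuously to the boundary and are bounded by $C\mathcal M$. By (10), $|F_\pm|\le C\mathcal Me^{-\lambda/2}$ on the boundary segment $\pm[M,5M]$.

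By the two constants theorem, there is an absolute constant $c\in(0,1)$ such that $|F_\pm|\le C\mathcal Me^{-c\lambda}$ on the disc $|\zeta+2iM|\le M/2$. In the lower half plane $(-\zeta)^\gamma=e^{i\pi\gamma}\zeta^\gamma$, so

$$(e^{i\pi\gamma}-1)F=e^{i\pi\gamma}F_+-F_-.$$

Since $e^{i\pi\gamma}\ne1$, we get $|F|\le C\mathcal Me^{-c\lambda}$ on that disc.

*Return to $\zeta=0$.* Let $\delta=c/(6M)$. Apply Hadamard's three circles theorem with centre $-2iM$ and radii $M/2$, $2M$, $2M+\delta$. On the outer circle, $|F|\le C\mathcal Me^{\lambda\delta^2/2}$. The weight of the inner circle is

$$\vartheta=\frac{\log(1+\delta/(2M))}{\log(4+2\delta/M)}\ge\frac\delta{6M}.$$

Thus $c\vartheta\ge\delta^2$, and $|F(0)|\le C\mathcal Me^{-\lambda\delta^2/2}$. With $\varepsilon=\delta^2/(20M)$, this tends to $0$ as $\lambda\to\infty$. ∎

**Proof of Theorem 4(a).** Locally in $\xi\ne0$, choose rotations $O_\xi$ depending analytically on $\xi$, with $O_\xi e_n=\xi/|\xi|$. The formula

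$$A(\xi)=c_s|\xi|^{2s}\int|\theta_n|^{2s}a(O_\xi\theta)\,d\theta$$

shows that $A$ is analytic away from $0$. So Lemma 8 applies to both $A$ and $1/A$. Taking the larger $\rho$ and the smaller $\varepsilon$, we may use the same constants for both.

Suppose that $u$ and $v=Lu$ vanish in an open set. It suffices to show that all sufficiently fine mollifications of $u$ vanish, so we may assume $\hat u,\hat v\in L^1$. After a translation and a dilation, $u=v=0$ in $B(0,R)$ with $R>\varepsilon+\rho^2/\varepsilon$.

Let $R\le|x_0|\le R+\varepsilon/2$ and $\nu=x_0/|x_0|$. If $|x|<\rho$ and $x\cdot\nu<-\varepsilon$, then

$$|x_0+x|^2\le(|x_0|-\varepsilon)^2+\rho^2\le(R-\varepsilon/2)^2+\rho^2<R^2.$$

Lemma 8 gives $v(x_0)=0$ and, with $m=1/A$, also $u(x_0)=0$. So $u=v=0$ in $B(0,R+\varepsilon/2)$. Iterating gives $u=0$. ∎

**Proof of Theorem 4(b).** The first assertion follows by the argument of [GSU]. Antilocality and the Hahn–Banach theorem give the density statement (4) for every window $O$. By (1), equal data give $\langle(G_1-G_2)Lf,Lg\rangle=0$. Hence $G_1=G_2$ and $B_1=B_2$.

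For the second assertion, mollification reduces antilocality to the case $u\in L^2$. So $L$ is antilocal exactly when

$$\{f+Lg:f,g\in C_c^\infty(O)\}$$

is dense in $L^2(\mathbb R^n)$ for every rational ball $O$. For fixed $O$, $h\in L^2$ and $j\in\mathbb N$, the condition that $h$ has distance less than $1/j$ from this space is open in the density $a$. Letting $h$ run through a countable dense set shows that antilocality is a $G_\delta$ condition. It holds for the analytic densities, which are dense. ∎

**Proof of Theorem 4(c).** As in [Lin], $x\mapsto K_j(x-\cdot)$ is an analytic map $\Omega_e\to L^2(\Omega)$. So the form $T$ of Section 4 has an analytic kernel $T(x,y)$ on $\Omega_e\times\Omega_e$. By (5),

$$T(x,y)=K_2(x-y)-K_1(x-y)$$

on $V\times W$ off the diagonal. Let $O$ be the component of $\Omega_e$ containing $V$ and $W$. The diagonal has codimension $n\ge2$, so its complement in $O\times O$ is connected, and the identity extends to that complement.

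Hence $K_1-K_2$ is bounded near $0$. Both kernels are nonzero and homogeneous of negative degree, so $K_1=K_2$. Parts (a) and (b) now give $B_1=B_2$. ∎

## 6. Proof of Theorem 5

**(a)** Suppose first that the three projections are pairwise disjoint. By compactness there is $\varepsilon>0$ such that $|x'-y'|>\varepsilon|x-y|$ whenever $x$ and $y$ lie in two different sets among $\overline\Omega,\overline V,\overline W$.

Choose a smooth positive even density $a_1$ with

$$a_1(\theta)=|\theta'|^{-n-2s}\quad\text{for }|\theta'|\ge\varepsilon,$$

which is not even in $\theta'$ on the remaining cap around $e_n$. Then $a_2=a_1\circ\sigma$ differs from $a_1$. For all pairs $x,y$ as above,

$$K_1(x-y)=K_2(x-y)=|x'-y'|^{-n-2s}.$$

Let $f\in C_c^\infty(V)$ and $g\in C_c^\infty(W)$. The direct terms in (1) agree. On $\Omega$ we have $L_1f=L_2f$ and $L_1g=L_2g$. These functions depend only on $z'$, so they are invariant under the pullback $\sigma^*$. Since $\sigma\Omega=\Omega$, we have $G_2=\sigma^*G_1\sigma^*$. Hence the second terms in (1) agree too.

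For the assertion about potentials, choose $\varepsilon$ using only pairs with one point in $\overline\Omega$, and choose instead a $\sigma$-invariant density $a_1=a_2$ of the same form. The direct terms then agree trivially. The Green operators of $q$ and $q\circ\sigma$ are conjugate under $\sigma^*$, and the same argument applies.

**(b)** Rotate so that the line is $z_0+\mathbb Re_n$ with $z_0\in\Omega$. There are a small ball $O\Subset\Omega$ around $z_0$ and a number $M$ such that $|x_n|<M|x'|$ on $\overline W-\overline O$.

Off the $x_n$-axis, the kernel of any smooth positive density has the form

$$K(x)=|x'|^{-n-2s}\,b(x'/|x'|,\,x_n/|x'|),$$

where $b(\omega,t)$ is smooth and $b(-\omega,-t)=b(\omega,t)$. By the Weierstrass theorem, there are smooth functions $b_j$ with the same symmetry, polynomial in $t$, that converge to $b$ with all derivatives on compact sets.

Replace $b$ by $b+\chi(t)(b_j-b)$, where $\chi\in C_c^\infty(\mathbb R)$ is even and equals $1$ on $[-M,M]$. The new densities converge to the original one in $C^\infty$, and they are positive for large $j$. Each new kernel satisfies $\partial_n^NK=0$ in $\{|x_n|<M|x'|\}$ for some $N$. So $w=\partial_n^N\phi$, with $0\ne\phi\in C_c^\infty(O)$, is nonzero and satisfies $w=Lw=0$ in $W$.

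The nonzero functional $(L+B)w$ annihilates $GLf$ for every $f\in C_c^\infty(W)$, so Runge approximation fails. Finally, take $B_1=0$ and define

$$G_2h=G_1h+\langle h,w\rangle w.$$

This operator is symmetric and coercive, so $B_2=G_2^{-1}-L$ is admissible and nonzero. Since $\langle w,Lg\rangle=0$ for $g\in C_c^\infty(W)$, formula (1) gives the same data for $B_1$ and $B_2$.

**(c)** If $\ell>1$, then $W$ screens $e_n$. On a subcone of $\Gamma_W$, the kernel is a positive multiple of $|x|^{-n-2s}$. So $L$ is free on $\Gamma_W$ by Proposition 3(ii), and Theorem 2 applies.

Let $\ell<1$. Choose $b\in C_c^\infty(\mathbb R^{n-1})$, supported in $\{|y|<(1-\ell)/8\}$, such that

$$|b|<1,\qquad\int b=0,\qquad1+b(y)=(1+|y|^2)^{-(n+2s)/2}\ \text{ near }0.$$

Take a smooth positive even density whose kernel equals $|x_n|^{-n-2s}(1+b(x'/x_n))$ on a cone containing $\overline W-\overline\Omega$. This density equals $1$ near $\pm e_n$.

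Choose $\chi\in C_c^\infty((-1,1)^{n-1})$ with $\int\chi=0$ and $\chi=1$ where $|z'|_\infty\le(1+\ell)/2$. Let $x\in W$ and $|z_n|<1$, so that $1<x_n-z_n<4$. Then $\chi(z')=1$ wherever $b((x'-z')/(x_n-z_n))\ne0$. Therefore

$$\int K(x-z)\chi(z')\,dz'=(x_n-z_n)^{-n-2s}\Big(\int\chi+(x_n-z_n)^{n-1}\int b\Big)=0.$$

Thus $w(z)=\chi(z')\psi(z_n)$, with $0\ne\psi\in C_c^\infty(-1,1)$, satisfies $Lw=0$ in $W$. Runge approximation fails as in (b). ∎

**Remark.** The same mechanism answers the question in [CGR] on directional antilocality. That property says that if $u\in C_c^\infty$ and $u=Lu=0$ in an open set $O$, then $u=0$ in $O\pm\mathcal C$, where the density is positive exactly on the open double cone $\pm\mathcal C$. Take $e_n\in\mathcal C$ and such a density equal to $|\theta_n|^{-n-2s}$ near $\pm e_n$. Let $u=\partial_1\phi$, with $\phi\ne0$ supported close to $e_n$. Then $u=Lu=0$ near the origin, but $u\not\equiv0$ in $\mathcal C$.
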